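\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}
\title{Measures in $L(\mathbb{R})$ without determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $\omega_1$ can be measurable in $L(\R)$ while determinacy fails there. In fact, $L[U]$ has a set generic extension whose $L(\R)$ carries a fine countably complete measure on $\pw_{\omega_1}(\R)$ and satisfies $\Theta=\omega_2$. Thus the hypothesis $\Theta>\omega_2$ in the characterization of $\AD$ by compactness of $\omega_1$ cannot be omitted even when $V=L(\R)$. It follows that the theory ``$\ZF+\DC+V=L(\R)+\omega_1$ is $\R$-strongly compact'' is equiconsistent with one measurable cardinal.
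\end{abstract}

\section{Introduction}

By a \textbf{measure} we mean a countably complete ultrafilter. A measure on $\pw_{\omega_1}(\R)$ is \textbf{fine} if it contains $\{\sigma : x\in\sigma\}$ for every real $x$, and $\omega_1$ is \textbf{$\R$-strongly compact} if there is such a measure. In that case $\omega_1$ is measurable, as one sees by sending $\sigma$ to the supremum of the ordinals coded by its members. Under $\AD$, $\omega_1$ is measurable by a theorem of Solovay, and it is $\R$-strongly compact by Martin's cone theorem.

Neither property is strong by itself. Jech \cite{Jech} made $\omega_1$ measurable starting from one measurable cardinal, and the same hypothesis yields a model $L(\R,\mu)$ in which $\mu$ is a normal fine measure. Trang \cite{Trang} proved that such a model satisfies $\AD$ as soon as $\Theta>\omega_2$, where $\Theta$ is the least nonzero ordinal onto which $\R$ cannot be mapped. Trang and Wilson \cite{TW} obtained $\AD^{L(\R)}$ without normality. For $L(\R)$ their work gives the following characterization.

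\begin{theorem}[Trang--Wilson]\label{TWthm}
Assume $\ZF+\DC+V=L(\R)$. Then $\AD$ holds if and only if $\omega_1$ is $\R$-strongly compact and $\Theta>\omega_2$.
\end{theorem}

The weak models mentioned above are handed their measure as a predicate. A measure in $L(\R)$ has to be definable there from a real, and to our knowledge all previous examples of measures on $\omega_1$ in $L(\R)$ came from determinacy. Moreover, several consequences of $\AD$ are known to imply it in $L(\R)$. Two of them are the existence of strong partition cardinals cofinally in $\Theta$ (Kechris and Woodin \cite{KW}) and Turing determinacy (Woodin, see \cite{Larson}). Does the measurability of $\omega_1$, or its $\R$-strong compactness, belong on this list? Does it at least have high consistency strength in $L(\R)$? Our main result answers both questions in the negative.

\begin{theorem}\label{main}
Suppose $V=L[U]$, where $U$ is a normal measure on $\kappa$. There is a set generic extension in which $\kappa=\omega_1$ and $L(\R)$ satisfies $\ZF+\DC$ together with the following.
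\begin{enumerate}
\item There is a fine measure on $\pw_{\omega_1}(\R)$. In particular, $\omega_1$ is measurable.
\item $\Theta=\omega_2$, and so $\AD$ fails.
\item Every set of reals is Lebesgue measurable and has the Baire property and the perfect set property.
\end{enumerate}
\end{theorem}

Woodin's theorem says that $\AD$ holds in $L(\R)$ if the cone filter on the Turing degrees is a measure there. It is not enough that the filter extends to one.

\begin{corollary}\label{cone}
In the $L(\R)$ of Theorem \ref{main}, there is a measure on the Turing degrees which contains every cone.
\end{corollary}

We also get the exact consistency strength. By Theorem \ref{TWthm}, adding $\Theta>\omega_2$ to the third theory below raises its strength to that of $\AD$.

\begin{theorem}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZFC\ +$ there is a measurable cardinal.
\item $\ZF+\DC+V=L(\R)+\omega_1$ is measurable.
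\item $\ZF+\DC+V=L(\R)+\omega_1$ is $\R$-strongly compact.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{main} gives a model of (3) from a model of (1), and (3) implies (2). If $\nu$ is a nonprincipal measure on $\omega_1$, then $L[\nu]$ satisfies (1).
\end{proof}

The difficulty in Theorem \ref{main} is that the reals must determine $U$, while no single real may do so. We add $\kappa$ many Jensen codes, each recoverable from a bounded subset of $\kappa$, and then Levy collapse $\kappa$ to $\omega_1$. Fewer than $\kappa$ of the codes are always generic over the ultrapower by $U$ as well. All of them together determine $U$, in a way that $L(\R)$ can read from the cardinals which its reals collapse. Finally, in the ultrapower the parts of all $\kappa$ codes above $\kappa^+$ are jointly generic, and this produces the fine measure.

The forcing of Section \ref{coding} is a variant of Jensen's coding \cite{BJW}. Its successor step is the almost disjoint coding of Jensen and Solovay \cite{JS}, and the use of Skolem hulls at singular cardinals is Jensen's idea. Easton supports appear in Friedman \cite{Fr00}. Friedman and Schrittesser \cite{FS} iterated such codings to control the regularity properties of $L(\R)$. Coding by a single real while preserving a measurable cardinal is due to Friedman \cite{Fr89}, which is the closest precedent for Section \ref{ult}. We use none of these coding theorems, and prove everything we need about our forcing.

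\section{Basic setup}

We work in $L[U]$, where $\mathsf{GCH}$ holds, and let $j:L[U]\to M$ be the ultrapower map. ``Cardinal'' means infinite cardinal. Successors, cofinalities and inaccessibility are computed in $L[U]$, or in $M$ when we apply $j$ to a definition. The theory $\ZFC^-$ includes Collection and the wellordering principle.

Let $K$ be the Dodd--Jensen core model with its fine structural hierarchy and its canonical wellorder $<_K$. We use the following standard facts \cite{DJ,Dodd,Zeman}.
\begin{itemize}
\item[(K1)] $K$ is unchanged by set forcing and is contained in every inner model with a measurable cardinal. The models $K$, $M$ and $L[U]$ have the same $H(\kappa^+)$. For cardinals $\gamma\le\kappa$, $<_K$ orders $\pw(\gamma)$ in type $\gamma^+$.
\item[(K2)] For each cardinal $\gamma$ of $K$, $K|\gamma^+$ is the stack of the sound mice which extend $K|\gamma$ and project to $\gamma$. Being a mouse is absolute between inner models.
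\item[(K3)] In $\ZFC$, if there is a nontrivial elementary embedding of $K$ into a transitive class, then there is an inner model with a measurable cardinal.
\end{itemize}

For $i<\kappa$ let $\theta_i=\kappa^{+\omega+i+1}$. Given $d\in H(\theta_0)$ and a cardinal $\gamma<\kappa$, let $N^d_i(\gamma)$ be the set of elements definable in $(H(\theta_i),\in,U)$ from $d$ and ordinals $\le\gamma$. This is an elementary submodel, and $N_i^d(\gamma)\subseteq N^d_{i'}(\gamma)$ whenever $i\le\gamma$ and $i<i'$. Put
\[
h^d_i(\gamma)=N^d_i(\gamma)\cap\gamma^+,\qquad \bar h^d_\tau(\gamma)=\sup_{i<\tau}h^d_i(\gamma).
\]
For singular $\alpha<\kappa$ let $\ell_\alpha$ be the $<_K$-least cofinal set of successor cardinals below $\alpha$ which has order type $\cf(\alpha)$ and lies above $\cf(\alpha)$.

\begin{lemma}\label{scale}
There are functions $f^\alpha_\eta\in\prod_{\beta\in\ell_\alpha}\beta^+$, for singular $\alpha<\kappa$ and $\eta<\alpha^+$, uniformly definable over $K|\kappa$, with the following properties.
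\begin{enumerate}
\item $\langle f^\alpha_\eta:\eta<\alpha^+\rangle$ is increasing and cofinal in the order of eventual domination.
\item If $\tau<\alpha$ is a limit ordinal, $d\in H(\theta_0)$ and $\xi=\bar h^d_\tau(\alpha)$, then $\bar h^d_\tau(\beta)<f^\alpha_\xi(\beta)$ for all large $\beta\in\ell_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{$\alpha$-model} is a transitive model $R=L_\gamma[\bar U]$ of $\ZFC^-$ of size $\alpha$ in which $\bar U\in R$ is a normal measure on a cardinal above $\alpha$, and all of whose iterates are wellfounded. The collapse of any elementary submodel of $H(\theta_i)$ of size $\alpha$ containing $\alpha+1$ is an $\alpha$-model. Fix a regular $\lambda>\alpha$ and let $\mathcal C$ be its club filter. By Kunen \cite{Kunen}, the $\lambda$th iterate $R^*$ of an $\alpha$-model $R$ is a level of $L[\mathcal C]$, and it has the same subsets of $\alpha$ as $R$.

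Let $R(\xi)$ be the $<_K$-least $\alpha$-model containing a wellorder of type $\xi$ of a subset of $\alpha$. Let $f^\alpha_\xi$ be the $<_K$-least function which eventually dominates the earlier $f^\alpha_\eta$ and all functions $f:\alpha\to\alpha$ in $R(\xi)$ that are eventually below $\beta^+$ on $\ell_\alpha$. It exists because there are only $\alpha$ functions to dominate. Every $f:\alpha\to\alpha$ lies in some $\alpha$-model $R$, and $R^*\subseteq R(\xi)^*$ for all large $\xi$. This proves (1).

For (2), let $N=\bigcup_{i<\tau}N^d_i(\alpha)$, so that $N\cap\alpha^+=\xi$. Let $R_i$ be the collapse of $N\cap H(\theta_i)\prec H(\theta_i)$. For $i<i'$ the model $R_i$ is an $H(\theta)$ of $R_{i'}$ for a regular $\theta$ above the successor of the measurable. So the iteration of $R_{i'}$ restricts to that of $R_i$. The union of the $R_i^*$ is some $L_\gamma[\mathcal C]$, and $R_i^*$ is its $H(\lambda^{+\omega+i+1})$. The hulls $N_i^d(\beta)\cap\beta^+$ for $\beta<\alpha$ can be computed in $R_i^*$ from the image of $d$. Hence $\bar h^d_\tau\rest\alpha$ is definable over $L_\gamma[\mathcal C]$. This model has no wellorder of type $\xi$ of a subset of $\alpha$, so $R(\xi)^*$ is a longer level of $L[\mathcal C]$. Therefore $\bar h^d_\tau\rest\alpha\in R(\xi)$.
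\end{proof}

A subset of $\kappa$ is \textbf{Easton} if it is bounded in every inaccessible $\alpha\le\kappa$. Each $\ell_\alpha$ is Easton.

\begin{lemma}\label{easton}
If $S$ is an Easton set of singular cardinals, then some Easton set contains a final segment of $\ell_\alpha$ for every $\alpha\in S$.
\end{lemma}
\begin{proof}
We use induction on $\nu=\sup S$. Treating $\ell_\nu$ separately, we may assume that $\nu\notin S$ and that $S$ is cofinal in $\nu$. Then $\nu$ is singular. Let $C\subseteq\nu$ be a club of order type $\cf(\nu)$ lying above $\cf(\nu)$. The union of the sets $\ell_\alpha\setminus\cf(\nu)$ for $\alpha\in S\cap C$ is Easton. For each interval $I$ of $\nu\setminus C$, the induction hypothesis gives an Easton subset of $I$ that works for $S\cap I$. The union of these sets is Easton, since no limit point of $C$ is inaccessible.
\end{proof}

Now let $\alpha\le\kappa$ be inaccessible, and let $\langle A_\eta:\eta<\alpha^+\rangle$ enumerate $\pw(\alpha)$ according to $<_K$. We define surjections $E_\eta:\alpha\to\A_\eta$ by recursion. Take the $<_K$-least subset of $\alpha$ that codes a map of $\alpha$ onto a transitive model of $\ZFC^-+$``every set has size at most $\alpha$'' which has $V_\alpha$, $A_\eta$ and $\langle E_\zeta:\zeta<\eta\rangle$ as elements, and let $E_\eta$ be that map. The models $\A_\eta$ increase to $H(\alpha^+)$. Let $C_\eta$ be the club of those $\gamma<\alpha$ such that $|V_\gamma|=\gamma$ and $\gamma$ is closed under each $E_\eta(\nu)$, $\nu<\gamma$, that is a function from $\alpha$ to $\alpha$. Put
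\[
b^\alpha_\eta=\{\gamma^+:\gamma\in C_\eta\text{ is not a limit point of }C_\eta\}.
\]
If $C\in\A_\eta$ is a club in $\alpha$, for instance $C_\zeta$ with $\zeta<\eta$, then all large points of $C_\eta$ are limit points of $C$.

Call a set $F$ of successor cardinals \textbf{thin in $\alpha$} if there is a club $C\subseteq\alpha$ such that $\gamma^+\notin F$ for all $\gamma\in C$. A union of fewer than $\alpha$ such sets is thin in $\alpha$. The following facts are immediate.
\begin{itemize}
\item The sets $b^\alpha_\eta$ are unbounded in $\alpha$, have pairwise bounded intersections, and are thin in every inaccessible.
\item If $F$ is thin in $\alpha$, then $F\cap b^\alpha_\eta$ is bounded in $\alpha$ for all large $\eta$.
\end{itemize}
From now on $A_\eta$, $\A_\eta$, $C_\eta$ and $b_\eta$ refer to $\alpha=\kappa$. By (K1) and (K2), $M$ defines the same objects at $\kappa$.

Finally, for a successor cardinal $\beta$ let $Q_\beta$ be the set of formal \textbf{questions} ``$e(\iota,\nu)=1$?'' and ``$g(\nu)<g(\nu')$?'', where $\iota<\beta$ and $\nu,\nu'<\beta^+$. For each cardinal $\gamma<\kappa$ fix the $<_K$-least family $\langle a_w:w\in Q_{\gamma^+}\rangle$ of unbounded subsets of $\gamma^+$ which consist of odd ordinals and have pairwise bounded intersections.

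\section{Framework for the coding}\label{coding}

A \textbf{site} is a pair $(c,\gamma)$ of cardinals with $c<\gamma<\kappa$. We call $c$ its \textbf{coordinate} and $\gamma$ its \textbf{layer}. Each coordinate will carry one Jensen code.

\begin{definition}\label{cond}
A condition $p\in\PP^*$ assigns a \textbf{datum} to some sites, a set $u(c,\gamma)$ of \textbf{promises} to every site, and a set $F_c$ of successor cardinals in $(c,\kappa)$ to every coordinate, subject to the following.
\begin{enumerate}
\item In a successor layer $\gamma$, a datum is a pair $(e,g)$ with $e:\gamma\times\xi\to2$ and $g:\xi\to\gamma^{++}$, for some \textbf{height} $\xi$ with $0<\xi<\gamma^+$. The site is \textbf{marked} if $g(0)\ne0$. Otherwise $g$ must be identically $0$. The datum answers the questions in $Q_\gamma$ with $\nu,\nu'<\xi$.
\item In an inaccessible layer $\alpha$, a datum is a pair $(D,e)$, where $D\subseteq\alpha$ is thin in $\alpha$, $e:\xi\to2$ for some $\xi<\alpha^+$, and $D\cap b^\alpha_\eta$ is bounded in $\alpha$ whenever $e(\eta)=1$. Singular layers carry no data.
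\item $u(c,\gamma)$ is a set of at most $\gamma$ questions which the datum at $(c,\gamma^+)$ answers negatively.
\item The \textbf{support} of $p$, the set of layers that contain a datum or a promise, is Easton. Also $F_c=\emptyset$ for all large $c<\kappa$.
\item $F_c$ is thin in every inaccessible below $\kappa$, and $(c,\gamma)$ is not marked for any $\gamma\in F_c$. If $(c,\alpha)$ carries $(D,e)$, then there is $v\subseteq e^{-1}\{0\}$ with $|v|<\alpha$ such that $(F_c\cap\alpha)\setminus(D\cup\bigcup_{\eta\in v}b^\alpha_\eta)$ is bounded in $\alpha$.
\end{enumerate}
The \textbf{code set} $Y^p(c,\gamma)\subseteq\gamma^+$ is $\{\nu:e(0,\nu)=1\}$ if $\gamma$ is a successor and $e^{-1}\{1\}$ if $\gamma$ is inaccessible. It is empty if such a site has no datum. If $\gamma$ is singular, then
\begin{equation}\label{sing}
Y^p(c,\gamma)=\{\eta: e_{c,\beta}(\cf(\gamma),f^\gamma_\eta(\beta))=1\text{ for unboundedly many }\beta\in\ell_\gamma\},
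\end{equation}
where $e_{c,\beta}$ is the function $e$ at $(c,\beta)$.

We put $q\le p$ if $q$ extends the functions $e$ and $g$ of $p$, keeps its sets $D$, includes its sets $u(c,\gamma)$ and $F_c$, and satisfies $Y^q(c,\gamma)\cap a_w=Y^p(c,\gamma)\cap a_w$ for all $w\in u^p(c,\gamma)$.
\end{definition}

Code sets are bounded in $\gamma^+$; for singular $\gamma$ this follows from Lemma \ref{scale}(1). The \textbf{stem} of $p$ is $p$ with the sets $F_c$ deleted. It belongs to $V_\kappa$. Membership in $\PP^*$ and its order are first order over $V_\kappa$, with the conditions as predicates. We say that $p$ \textbf{lives on} $[\delta,\kappa)$ if its support and its sets $F_c$ are disjoint from $\delta$.

Let $s=\langle s_c\rangle$ assign a function $s_c:\xi\to2$ to each coordinate, for a fixed $\xi\le\kappa^+$, the \textbf{length} of $s$. Then $\PP(s)$ consists of those $p\in\PP^*$ such that for every $c$ there is $v\subseteq s_c^{-1}\{0\}$ with $|v|<\kappa$ and $F_c\setminus\bigcup_{\eta\in v}b_\eta$ bounded in $\kappa$. This is the last clause of (5) for the datum $(\emptyset,s_c)$ in layer $\kappa$.

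\begin{lemma}\label{cc}
Conditions in $\PP(s)$ with the same stem are compatible, so antichains have size at most $\kappa$. If $p,q\in\PP(s)$ are compatible in $\PP^*$, then they have a common extension whose sets $F_c$ are $F^p_c\cup F^q_c$, and any such extension is in $\PP(s)$.
\end{lemma}
\begin{proof}
With the stem fixed, the requirements on $F_c$ are preserved by subsets and finite unions.
\end{proof}

\begin{lemma}\label{ext}
Each of the following operations turns $p\in\PP(s)$ into a stronger condition.
\begin{enumerate}
\item[(a)] At successor sites, introduce unmarked data or raise heights, filling $e$ with zeros and $g$ with any permitted values. This may be done at once for an Easton set of layers.
\item[(b)] Add a promise which is answered negatively.
\item[(c)] Put the datum $(F_c\cap\alpha,\emptyset)$ at an inaccessible site $(c,\alpha)$ which has none, or extend $e$ at such a site by zeros.
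\item[(d)] If $e(\eta)=0$ at an inaccessible site $(c,\alpha)$, add a final segment of $b^\alpha_\eta$ to $F_c$.
\item[(e)] If $e(\eta)=1$ at an inaccessible site $(c,\alpha)$, mark $(c,\gamma)$ for any sufficiently large $\gamma\in b^\alpha_\eta$.
\item[(f)] If $w\in Q_{\gamma^+}\setminus u(c,\gamma)$, add a suitable, arbitrarily large element of $a_w$ to $Y(c,\gamma)$.
\end{enumerate}
Clauses (d) and (e) also hold for $\alpha=\kappa$, with $s_c$ in place of $e$.
\end{lemma}
\begin{proof}
Operations (a)--(e) change no code set. In (d) and (e) we work above $c$ and above the part of the support below $\alpha$, which is bounded in $\alpha$. For (e), note that $F_c\cap b^\alpha_\eta$ is bounded by clauses (2) and (5).

For (f), all large $\eta\in a_w$ lie outside the at most $\gamma$ sets $a_{w'}$ with $w'\in u(c,\gamma)$. If $\gamma$ is regular, extend $e$ by zeros and a single $1$ which puts such an $\eta$ into the code set. In the inaccessible case take $\eta$ so large that $D\cap b^\gamma_\eta$ is bounded.

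If $\gamma$ is singular, take $\eta$ so large that $f^\gamma_\eta(\beta)$ exceeds the height at $(c,\beta)$ on a final segment of $\ell_\gamma$. For these $\beta$, extend $e_{c,\beta}$ by zeros and a single $1$ at $(\cf(\gamma),f^\gamma_\eta(\beta))$. This adds exactly $\eta$ to $Y(c,\gamma)$. Another code set could change only at a singular $\gamma'<\gamma$ of cofinality $\cf(\gamma)$ in which $\ell_\gamma$ is unbounded. There is no such $\gamma'$, as $\ell_\gamma$ has order type $\cf(\gamma)$.
\end{proof}

The next lemma replaces closure. Say that $q\le p$ \textbf{covers $h$ for $p$} if, whenever $\alpha$ is singular and $u^p(c,\alpha)\neq\emptyset$, the height of $q$ at $(c,\beta)$ is at least $h(\beta)$ for all large $\beta\in\ell_\alpha$. If $h(\beta)<\beta^+$ for all $\beta$, then Lemmata \ref{easton} and \ref{ext}(a) provide such a $q$. It has the same sets $F_c$ as $p$, and we may take it to live on the same interval without raising the supremum of the support.

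\begin{lemma}\label{chain}
Let $\delta<\kappa$ be regular and uncountable, let $\tau\le\delta$ be a limit ordinal, and let $d\in H(\theta_0)$. Suppose $\langle p_i:i<\tau\rangle$ is a descending sequence in $\PP^*$ of conditions living on $[\delta,\kappa)$. Suppose that $p_i\in N^d_{i+1}(\delta)$ and that $p_{i+1}$ covers $h^d_i$ for $p_i$, for all $i<\tau$. Then the componentwise union $q$ of the $p_i$ is a condition below all of them.
\end{lemma}
\begin{proof}
We omit the superscript $d$. In a layer $\gamma\ge\delta$ we take a union of at most $\gamma$ objects of size at most $\gamma$. Below an inaccessible $\alpha>\delta$ we take unions of fewer than $\alpha$ bounded or thin sets. So $q$ is a condition. In regular layers its code sets are the unions of those of the $p_i$. It remains to prove the same at a site $(c,\alpha)$ with $\alpha$ singular where some $p_{i_0}$ has a promise.

Let $\xi=\bar h_\tau(\alpha)$. The height of $p_i$ at $(c,\beta)$ belongs to $N_{i+1}(\beta)$, so the height of $q$ there is at most $\bar h_\tau(\beta)$. By Lemma \ref{scale}, no $\eta\ge\xi$ belongs to $Y^q(c,\alpha)$.

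Now let $\eta<\xi$, and choose $i>i_0$ with $\eta\in N_i(\alpha)$. The model $N=\bigcup_{\beta<\alpha}N_i(\beta)$ contains the support $S$ of $p_{i_0}$ as an element. We claim that $\alpha\in N$. If not, let $\alpha'\le\kappa$ be the least ordinal of $N$ above $\alpha$, so that $N\cap\alpha'=\alpha$. Then $N$ contains no unbounded subset of $\alpha'$ of size less than $\alpha'$, so $\alpha'$ is regular. It is not a successor cardinal, because $\alpha$ is a limit cardinal. Hence $\alpha'$ is inaccessible and $\sup(S\cap\alpha')\in N\cap\alpha'=\alpha$. This contradicts $\alpha\in S$.

Thus $\alpha,\eta\in N_i(\beta)$ for all large $\beta<\alpha$, and so $f^\alpha_\eta(\beta)<h_i(\beta)$ for all large $\beta\in\ell_\alpha$. Since $p_{i+1}$ covers $h_i$ for $p_i$, we have $\eta\in Y^q(c,\alpha)$ if and only if $\eta\in Y^{p_{i+1}}(c,\alpha)$.
\end{proof}

For the rest of this section, let $V$ be a set generic extension of $L[U]$ with no new $\kappa$-sequences of ordinals. Let $s\in V$ have length $\kappa^+$, and let $\PP=\PP(s)$. This poset is the product of $\PP\rest\beta$ and $\PP\rest[\beta,\kappa)$, which use only the coordinates in the indicated intervals. Let $G\times k$ be $V$-generic for $\PP\times\Col(\omega,{<}\kappa)$, and let $k_\beta$ be the restriction of $k$ to $\Col(\omega,{\le}\beta)$. Put
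\[
W=V[G][k],\qquad W_\beta=V[G\rest\beta][k_\beta],\qquad m_c=\{\gamma:(c,\gamma)\text{ is marked in }G\}.
\]

\begin{lemma}\label{decode}
\begin{enumerate}
\item The answers that $G$ gives at all successor sites of coordinate $c$ can be recovered from those at $(c,c^+)$, by an absolute recursion using $K|\kappa$.
\item If $\gamma\in m_c$, then the answers at $(c,\gamma)$ define a prewellordering of $\gamma^+$ of length $\gamma^{++}$.
\item If $s_c(\eta)=0$, then $b_\eta\cap m_c$ is bounded in $\kappa$. If $s_c(\eta)=1$ and $\beta\le c$, then $(b_\eta\cap m_c)\setminus\bigcup_{c'<\beta}m_{c'}$ is unbounded in $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are density arguments using Lemma \ref{ext}. At a marked site the generic function $g$ maps $\gamma^+$ onto $\gamma^{++}$, which gives (2). At an unmarked site it is constant, so the answers tell us which sites are marked. Clause (3) follows from (a), (d) and (e).

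For (1), let $Y(c,\gamma)=\bigcup_{p\in G}Y^p(c,\gamma)$. By (b) and (f), the answer to $w\in Q_{\gamma^+}$ is positive if and only if $Y(c,\gamma)\cap a_w$ is unbounded in $\gamma^+$. So it suffices to recover $Y(c,\gamma)$ from the answers in layers $\le\gamma$. For successor $\gamma$ it is part of those answers. For inaccessible $\gamma$, (c)--(e) show that $\eta\in Y(c,\gamma)$ if and only if $m_c\cap b^\gamma_\eta$ is unbounded in $\gamma$. For singular $\gamma$ and any $\eta$, (a) gives a condition in $G$ whose heights exceed $f^\gamma_\eta$ on a final segment of $\ell_\gamma$. So $Y(c,\gamma)$ is given by \eqref{sing}, applied to the generic functions $e_{c,\beta}$.
\end{proof}

Let $\delta=\gamma^+<\kappa$. A condition $p$ splits into an \textbf{upper part} $p^{\ge\delta}$, consisting of the layers $\ge\delta$ and the sets $F_c\setminus\delta$, and the remaining \textbf{lower part} $p^{<\delta}$. The only link between them is that the promises in layer $\gamma$ must be answered negatively in layer $\delta$. In particular, if $q\le p^{\ge\delta}$ lives on $[\delta,\kappa)$, then $q\cup p^{<\delta}$ is a condition below $p$. So $\PP$ factors as the poset $\PP^{\ge\delta}$ of upper parts, followed by the poset of those lower parts whose promises the upper generic answers negatively. The same holds for the subproducts of $\PP$.

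There are at most $\delta^+$ lower parts. Two of them that differ only in their promises in layer $\gamma$ are compatible. If a lower part has no marked site in layer $\gamma$, then deleting those promises leaves an element of $H(\delta)$. Therefore
\begin{equation}\label{small}
\text{an antichain of lower parts with no marked site in layer $\gamma$ has size at most $\delta$.}
\end{equation}

\begin{lemma}\label{pres}
\begin{enumerate}
\item For successor $\delta<\kappa$, the poset $\PP^{\ge\delta}$ adds no $\delta$-sequences of ordinals.
\item $\kappa$ is inaccessible in $V[G]$, and $\kappa^+$ is a cardinal in $W$. Every real of $W$ lies in some $W_\beta$ with $\beta<\kappa$. Every countable subset of $V$ in $W$ is covered by a set in $V$ of size less than $\kappa$.
\item If $\gamma>\beta$ is a successor cardinal below $\kappa$ and $\gamma\notin\bigcup_{c<\beta}m_c$, then $\gamma^{++}$ is a cardinal in $W_\beta$.
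\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a condition $p_0$ and $\delta$ maximal antichains of $\PP^{\ge\delta}$. By Lemma \ref{cc}, the sequence of antichains is in $L[U]$, and all these conditions lie in $\PP(s\rest\xi)$ for some $\xi<\kappa^+$. Let $d$ consist of these objects. In $L[U]$, let $p_{i+1}$ be the least condition in $\PP(s\rest\xi)$ which lives on $[\delta,\kappa)$, covers $h^d_i$ for $p_i$, and extends a member of the $i$th antichain. Take unions at limits. Each $p_i$ is definable in $H(\theta_{i+1})$ from $i$ and $d$. So Lemma \ref{chain} applies at every limit stage up to and including $\delta$.

(2) Let $\gamma<\kappa$ be singular and $\delta=\gamma^+$. By \eqref{small}, a $\gamma$-sequence of ordinals in $V[G]$ has a name of size $\delta$ for the poset of lower parts. By (1), this name is in $V$. Hence the sequence is in $V[G\rest\delta]$ and is covered by a set in $V$ of size $\delta$, and $2^\gamma<\kappa$ in $V[G]$. The remaining assertions follow from the $\kappa^+$-chain condition of $\PP$ and the $\kappa$-chain condition of the Levy collapse.

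(3) Factor $\PP\rest\beta$ at $\delta=\gamma^+$, below a condition that gives unmarked data to all $(c,\gamma)$ with $c<\beta$. By (1) and \eqref{small}, both steps preserve $\delta^+$. So does $\Col(\omega,{\le}\beta)$.
\end{proof}

\begin{lemma}\label{homog}
Let $V_1$ be a set generic extension of $V$, and let $\alpha<\kappa$. Over $V_1$, the trivial condition of $\PP\rest[\alpha,\kappa)\times\Col(\omega,{<}\kappa)$ decides every first order sentence with parameters in $V_1$.
\end{lemma}
\begin{proof}
Otherwise, as the Levy collapse is weakly homogeneous, two conditions $p,q\in\PP\rest[\alpha,\kappa)$ decide some sentence in opposite ways. Choose a successor $\delta$ above both supports. Then $p^{\ge\delta}$ and $q^{\ge\delta}$ have empty stems, so some upper generic $H$ over $V_1$ contains both. The poset of lower parts has size at most $\delta^+$. Its product with $\Col(\omega,{<}\kappa)$ is therefore equivalent to $\Col(\omega,{<}\kappa)$, both below $p^{<\delta}$ and below $q^{<\delta}$. So one and the same extension of $V_1[H]$ is an extension of $V_1$ below $p$ and below $q$. This is a contradiction.
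\end{proof}

\section{A generic for the ultrapower}\label{ult}

We return to $L[U]$ and force the parameter $s$. Along with it we force the part of a generic for $j(\PP(s))$ that lies in the layers $\ge\kappa$ of the coordinates below $\kappa$. That part has to respect $j(p)$ for every $p\in\PP(s)$, although $s$ is not known in advance. The following hulls keep it out of the way of the sets $j(b_\zeta)$ that are still undecided.

For $\xi<\kappa^+$ let $\rho_\xi$ be the least point of $j(C_\xi)$ above $\kappa$, and let
\[
Z_\xi=\{j(f)(y): f\in\A_\xi\text{ is a function on }V_\kappa\text{ and }y\in V^M_{\rho_\xi}\}.
\]

\begin{lemma}\label{hull}
\begin{enumerate}
\item $V^M_{\rho_\xi}\subseteq Z_\xi\prec j(\A_\xi)$ and $Z_\xi\cap j(\kappa)=\rho_\xi$. The $Z_\xi$ increase with $\xi$.
\item If $\zeta\ge\xi$, then $j(b_\zeta)\setminus\kappa$ lies above $\rho_\xi$.
\item If $\xi$ is a limit, then every sequence of length less than $\kappa^+$ from $\bigcup_{\zeta<\xi}Z_\zeta$ belongs to $Z_\xi$.
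\end{enumerate}
\end{lemma}
\begin{proof}
Elementarity holds because $\A_\xi$ satisfies Collection and the wellordering principle. The ordinal $\rho_\xi$ is closed under $j(f)$ for every $f:\kappa\to\kappa$ in $\A_\xi$. Applying this to the functions $\gamma\mapsto\sup(\kappa\cap f[V_\gamma])$ gives $Z_\xi\cap j(\kappa)=\rho_\xi$. The $\rho_\xi$ increase because $C_\xi$ is almost contained in the limit points of the earlier clubs. This proves (1). It also proves (2), since $\kappa$ is a limit point of $j(C_\zeta)$.

For (3), choose surjections $\pi:\kappa\to\xi$ and $E:\kappa\to\bigcup_{\zeta<\xi}\A_\zeta$ in $\A_\xi$. The function $\gamma\mapsto\sup_{\nu<\gamma}\min(C_{\pi(\nu)}\setminus(\gamma+1))$ is in $\A_\xi$, and its image under $j$ sends $\kappa$ to $\rho=\sup_{\zeta<\xi}\rho_\zeta$. So $\rho<\rho_\xi$. The $\nu$th term of a given sequence has the form $j(E)(i_\nu)(y_\nu)$ with $i_\nu<\kappa$ and $y_\nu\in V^M_\rho$. As $M$ is closed under $\kappa$-sequences, the sequence of pairs $(i_\nu,y_\nu)$ lies in $V^M_{\rho_\xi}$. The given sequence is definable from it and $j(E)$.
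\end{proof}

The set $j(\PP^*)$ has size $\kappa^+$. Fix an enumeration $\langle r_\eta:\eta<\kappa^+\rangle$ of it which lists each element cofinally often.

\begin{definition}
Let $\xi<\kappa^+$ be $0$ or a limit. A \textbf{seed of length $\xi$} is a condition $t\in j(\PP^*)$ with the following properties.
\begin{enumerate}
\item $t$ uses only coordinates below $\kappa$ and lives on $[\kappa,j(\kappa))$. For each coordinate $c<\kappa$ its datum at $(c,\kappa)$ is $(\emptyset,s^t_c)$, where $s^t_c:\xi\to2$.
\item $t\in j(\PP(s^t))\cap Z_\xi$.
\item If $s^t_c(\zeta)=0$, then $j(b_\zeta)\setminus\kappa\subseteq F^t_c$.
\item For each even $\zeta<\xi$, $s^t_c(\zeta)$ takes a constant value $z^t(\zeta)$ for all large $c<\kappa$. Moreover, $z^t(4\eta)=1$ if and only if $A_\eta\in U$, and $z^t(4\eta+2)=1$ only if $t\le r_\eta$.
\end{enumerate}
$\TT$ is the set of seeds, with the order of $j(\PP^*)$.
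\end{definition}

Putting $(\emptyset,\emptyset)$ at every $(c,\kappa)$ and nothing elsewhere gives a seed of length $0$.

\begin{lemma}\label{length}
Let $t$ be a seed of length $\xi$. Suppose $t'\le t$ belongs to $j(\PP(s^t))\cap Z_\xi$, uses only coordinates below $\kappa$, lives on $[\kappa,j(\kappa))$, and has the same datum as $t$ at $(c,\kappa)$ for all large $c<\kappa$. Then for every large limit $\xi'<\kappa^+$ there is a seed $t''\le t'$ of length $\xi'$. If $t\le r_\eta$ and $\xi\le4\eta+2<\xi'$, we can arrange $z^{t''}(4\eta+2)=1$.
\end{lemma}
\begin{proof}
Extend all strings of $t'$ in layer $\kappa$ to length $\xi'$. Put $0$ at the new odd positions, and put the desired values of $z$ at the new even positions. This respects the promises, since each $a_w$ consists of odd ordinals. Then add $j(b_\zeta)\setminus\kappa$ to $F_c$ whenever $\zeta\in[\xi,\xi')$ and the $c$th string is $0$ at $\zeta$.

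Since $t'\in Z_\xi$, its support is bounded below $\rho_\xi$. By Lemma \ref{hull}(2), the added sets lie above the support, and there are only $\kappa$ of them. So clause (5) of Definition \ref{cond} still holds, and the resulting $t''$ is in $j(\PP(s^{t''}))$. It is definable from $t'$, the new strings, and $\langle j(b_\zeta):\zeta<\xi'\rangle$. Hence it is in $Z_{\xi'}$ by Lemma \ref{hull}.
\end{proof}

\begin{lemma}\label{dist}
The intersection of $\kappa$ dense open subsets of $\TT$ is dense.
\end{lemma}
\begin{proof}
Let $d$ consist of $\TT$, a seed $t_0$, and dense open sets $\langle\mathcal D_i:i<\kappa\rangle$. Let $t_{i+1}$ be the least seed in $\mathcal D_i$ which is longer than $t_i$ and covers $j(h^d_i)$ for $t_i$. To see that there is one, first extend $t_i$ to a seed in $\mathcal D_i$, of length $\xi$ say. Covering then changes only the stem, above layer $\kappa$ and below $\rho_\xi$, so we stay in $Z_\xi$. Now apply Lemma \ref{length}.

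At a limit $\tau\le\kappa$ take the union. For $i<\tau$, the seed $t_i$ is definable in $H(\theta_{i+1})$ from $i$ and $d$, and so is the least $q$ with $j(q)(\kappa)=t_i$. Therefore $t_i\in N^{j(d)}_{i+1}(\kappa)$ as computed in $M$. Also $j(h^d_i)$ is the function $h^{j(d)}_i$ of $M$, and $\langle t_i:i<\tau\rangle\in M$. By Lemma \ref{chain}, applied in $M$ with $\delta=\kappa$, the union $t_\tau$ is a condition below all $t_i$. It is in $j(\PP(s^{t_\tau}))$ because $\tau<j(\kappa)$, and it is in the required hull by Lemma \ref{hull}(3). The other clauses pass to unions, so $t_\tau$ is a seed. Finally, $t_\kappa$ lies in every $\mathcal D_i$.
\end{proof}

Let $\Gamma\subseteq\TT$ be generic, and from now on put $V=L[U][\Gamma]$. Let $s_c=\bigcup_{t\in\Gamma}s^t_c$ and $z=\bigcup_{t\in\Gamma}z^t$. By Lemma \ref{length}, $s$ has length $\kappa^+$ and
\begin{equation}\label{recover}
\Gamma=\{r_\eta\in\TT:z(4\eta+2)=1\}.
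\end{equation}
By Lemma \ref{dist}, $V$ has no new $\kappa$-sequences of ordinals, and any $\kappa$ members of $\Gamma$ have a lower bound in $\Gamma$. So $U$ is a normal measure in $V$, and $j$ extends to its ultrapower map $j:V\to M'$. Let $\PP$, $G$, $k$ and $W$ be as in Section \ref{coding}, for this $V$ and this $s$.

Given $p\in\PP$, every sufficiently long $t\in\Gamma$ satisfies
\begin{equation}\label{master}
t\cup p\in j(\PP)\quad\text{and}\quad t\cup p\le j(p).
\end{equation}
Indeed, suppose $t$ is longer than the indices in the sets $v$ that witness $p\in\PP(s)$. Then $t\cup p$ satisfies clause (5) of Definition \ref{cond} at $\kappa$. The condition $j(p)$ is $p$ together with the sets $j(F^p_c)\setminus\kappa$, and these are contained in $F^t_c$ by clause (3) for seeds.

For a cardinal $\beta$ and an inaccessible $\alpha$ with $\beta<\alpha<\kappa$, let
\[
\mathbb S(\beta,\alpha)=\PP\rest\beta\times(\PP\rest[\beta,\alpha))^{\ge\alpha^+}.
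\]
We regard this as a subset of $\PP$. It is a projection of $\PP$. Let $\mathbb S_\beta=j(\mathbb S)(\beta,\kappa)$. For a seed $t$, let $t^\beta\in\mathbb S_\beta$ be obtained by deleting the sites $(c,\kappa)$ with $c\ge\beta$.

\begin{lemma}\label{generic}
The conditions of the form $t^\beta\cup p$, with $t\in\Gamma$ and $p\in G\rest\beta$, generate an $M'$-generic filter on $\mathbb S_\beta$. It contains $j(p)$ for every $p\in G\rest\beta$.
\end{lemma}
\begin{proof}
Let $\mathbb H$ be the set of conditions in $\mathbb S_\beta$ which live on $[\kappa,j(\kappa))$ and carry a datum with $D=\emptyset$ at $(c,\kappa)$ for every $c<\beta$. We first show that $\{t^\beta:t\in\Gamma\}$ generates an $M'$-generic filter $H$ on $\mathbb H$.

Let $j(f)(\kappa)$ be a maximal antichain of $\mathbb H$. By Lemma \ref{cc}, we may assume that each $f(\alpha)$ is a subset of $\PP$ of size at most $\kappa$. So there is $t_0\in\Gamma$, of length $\xi_0$ say, such that $f\in\A_{\xi_0}$ and $f(\alpha)\subseteq\PP(s^{t_0})$ for all $\alpha$.

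Suppose that $t\le t_0$ is a seed of length $\xi$ and that $t^\beta$ is compatible with a member of $j(f)(\kappa)$. Then it has a common extension with such a member, of the kind given by Lemma \ref{cc}, which uses only the sites allowed in $\mathbb H$. This assertion is absolute to $j(\A_\xi)$, so there is such an extension in $Z_\xi$. It lies in $j(\PP(s^t))$. Restore the sites $(c,\kappa)$, $c\ge\beta$, from $t$, and apply Lemma \ref{length}. We get a seed $t''\le t$ such that $(t'')^\beta$ extends a member of $j(f)(\kappa)$.

Hence there is $t\in\Gamma$ such that $t^\beta$ either extends a member of $j(f)(\kappa)$ or is incompatible with all of them. The second alternative contradicts maximality. So $H$ is generic.

Now consider the cone in $\mathbb S_\beta$ below the condition which puts $(\emptyset,\emptyset)$ at each $(c,\kappa)$ with $c<\beta$. Splitting conditions at $\kappa$ factors this cone as $\mathbb H$ followed by the poset of those lower parts which satisfy clause (5) of Definition \ref{cond} at $\kappa$ for the generic strings. For $H$ those strings are the $s_c$, $c<\beta$. Since $M'$ has the same $V_\kappa$ and the same sets $b_\eta$ as $V$, the second factor is exactly $\PP\rest\beta$. The filter $G\rest\beta$ is generic over $V$, and hence over $M'[H]\subseteq V$. The last assertion follows as in \eqref{master}.
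\end{proof}

\section{The measure in $L(\R)$}

We now work in $W$, where $\kappa=\omega_1$. We first show that the reals recover the ground model.

\begin{lemma}\label{ground}
$U$ and $\Gamma$ belong to $L(\R)$. Hence $V\subseteq L(\R)$.
\end{lemma}
\begin{proof}
Let $\mathcal H=\mathrm{HOD}^{L(\R)}$ and $K'=K^{\mathcal H}$. The proper initial segments of $K|\kappa$ are countable, so (K2) shows that $K|\kappa$ is definable in $L(\R)$ and that $K'|\kappa=K|\kappa$. It also shows that $\pw(\kappa)\cap K'$ is an initial segment of $\pw(\kappa)\cap K$ under $<_K$, on which the canonical orders of $K'$ and $K$ agree. Let $\eta^*=(\kappa^+)^{K'}$. By induction on $\eta<\eta^*$, the model $K'$ computes $A_\eta$, $E_\eta$ and $b_\eta$ correctly.

For a real $y$, let $m(y)$ be the set of successor cardinals $\gamma<\kappa$ of $K$ such that $(\gamma^{++})^K$ is not a cardinal in $L[K|\kappa,y]$. The map $y\mapsto m(y)$ is definable in $L(\R)$. For $\beta<\kappa$, let $y_\beta$ be a real coding the answers at the sites $(c,c^+)$ with $c<\beta$. By Lemmata \ref{decode} and \ref{pres}(3),
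\begin{enumerate}
\item[(i)] $\bigcup_{c<\beta}m_c\subseteq m(y_\beta)$;
\item[(ii)] if $y\in W_\beta$, then $m(y)\setminus\bigcup_{c<\beta}m_c$ is bounded in $\kappa$.
\end{enumerate}
We claim that for every even $\zeta<\kappa^+$,
\begin{equation}\label{read}
z(\zeta)=1\iff\forall x\in\R\ \exists y\in\R\ \big((b_\zeta\cap m(y))\setminus m(x)\text{ is unbounded in }\kappa\big).
\end{equation}
Suppose $z(\zeta)=1$ and $x\in W_\beta$. Choose $c\ge\beta$ with $s_c(\zeta)=1$. Then $y=y_{c^+}$ works, by (i), (ii) and Lemma \ref{decode}(3). Suppose instead that $z(\zeta)=0$. Choose $\beta$ such that $s_c(\zeta)=0$ for all $c\ge\beta$, and let $x=y_\beta$. Any real $y$ is in some $W_{\beta'}$. Up to a bounded set, $m(y)\setminus m(x)$ is then contained in the union of the countably many $m_c$ with $\beta\le c<\beta'$. Each of these has bounded intersection with $b_\zeta$. This proves \eqref{read}.

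It follows that $z\rest\eta^*\in\mathcal H$, and so
\[
U\cap K'=\{A_\eta:\eta<\eta^*\text{ and }z(4\eta)=1\}\in\mathcal H.
\]
The ultrapower of $K'$ by $U\cap K'$ embeds into that of $K$ by $U$, so it is wellfounded. By (K3), $\mathcal H$ has an inner model with a measurable cardinal. By (K1), $K\subseteq\mathcal H$, and hence $K'|\eta^*=K|\kappa^+$ by (K2). Therefore $U$ and $z$ belong to $\mathcal H$. So does $\Gamma$, by \eqref{recover}.
\end{proof}

Consider the functions $q\in V$ such that $\mathrm{dom}(q)\in U$ is a set of inaccessibles, $q$ takes values in $\PP$, and $j(q)(\kappa)\in\Gamma$. For each of them let
\[
S_q=\{\alpha\in\mathrm{dom}(q):q(\alpha)\in G\}.
\]
Let $\mathcal F$ be the filter on $\kappa$ which these sets generate in $W$. As we may shrink domains, $U\subseteq\mathcal F$.

\begin{lemma}\label{filter}
$\mathcal F$ is proper and countably complete in $W$.
\end{lemma}
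\begin{proof}
Given $q$ and $p\in\PP$, \eqref{master} shows that $j(p)$ is compatible with $j(q)(\kappa)$. So $p$ is compatible with $q(\alpha)$ for $U$-almost all $\alpha$. By genericity, $S_q\ne\emptyset$.

By Lemma \ref{pres}(2), any countable set of these functions is covered by a set $X\in V$ of fewer than $\kappa$ of them. Let $j(q^*)(\kappa)\in\Gamma$ be a lower bound for the seeds $j(q)(\kappa)$, $q\in X$. After shrinking the domain of $q^*$, we have $\mathrm{dom}(q^*)\subseteq\mathrm{dom}(q)$ and $q^*(\alpha)\le q(\alpha)$ for all $q\in X$ and $\alpha\in\mathrm{dom}(q^*)$. Then $S_{q^*}\subseteq\bigcap_{q\in X}S_q$.
\end{proof}

For $\alpha<\kappa$ inaccessible in $V$, let
\[
\sigma_\alpha=\R\cap V[G\rest\alpha][k_{\alpha^{++}}],\qquad G^\alpha=(G\rest\alpha)^{\ge\alpha^+}.
\]
The set $\sigma_\alpha$ is countable in $W$, and so in $L(\R)$. Define
\[
\mu=\{B\in L(\R):B\subseteq\pw_{\omega_1}(\R)\text{ and }\{\alpha:\sigma_\alpha\in B\}\in\mathcal F\}.
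\]
This is a proper countably complete filter on the subsets of $\pw_{\omega_1}(\R)$ in $L(\R)$. It is fine, since each real belongs to all large $\sigma_\alpha$.

\begin{lemma}\label{measure}
$\mu$ is an ultrafilter on the subsets of $\pw_{\omega_1}(\R)$ in $L(\R)$, and $\mu\in L(\R)$.
\end{lemma}
\begin{proof}
Fix a parameter-free definition in $L(\R)$ of a map $(\nu,x)\mapsto B_{\nu,x}$ from $\mathrm{Ord}\times\R$ onto the subsets of $\pw_{\omega_1}(\R)$. Let $\psi(\alpha,\kappa,\PP,\nu,x)$ say that the trivial condition of
\[
\Col(\omega,\alpha^{++})\times\PP\rest[\alpha,\kappa)\times\Col(\omega,{<}\kappa)
\]
forces that the set of reals of the extension by the first factor belongs to $B_{\nu,x}$. Here $\alpha^{++}$ is computed in $V$. Fix $\nu$, a real $x$, and $\beta$ with $x\in W_\beta$. We claim that for all $V$-inaccessible $\alpha\in(\beta,\kappa)$,
\begin{equation}\label{local}
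\sigma_\alpha\in B_{\nu,x}\iff V[G^\alpha][x]\vDash\psi(\alpha,\kappa,\PP,\nu,x).
\end{equation}
The model $V[G\rest\alpha][k_\beta]$ is an extension of $V[G^\alpha]$ by a poset of size at most $\alpha^{++}$. So it is also such an extension of $V[G^\alpha][x]$. By absorption, $V_1=V[G\rest\alpha][k_{\alpha^{++}}]$ is a $\Col(\omega,\alpha^{++})$-extension of $V[G^\alpha][x]$. Its set of reals is $\sigma_\alpha$, and $W$ is an extension of $V_1$ by the other two factors. Now \eqref{local} follows from Lemma \ref{homog} and the weak homogeneity of $\Col(\omega,\alpha^{++})$.

Let $\mathcal G\in V$ be the filter on $(j(\PP)\rest\kappa)^{\ge\kappa^+}$ generated by $\{t^{\ge\kappa^+}:t\in\Gamma\}$. It is the projection of the generic filter of Lemma \ref{generic}, and it does not depend on $\beta$. Consider the statement
\begin{equation}\label{test}
M'[\mathcal G][x]\vDash\psi(\kappa,j(\kappa),j(\PP),j(\nu),x).
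\end{equation}
Let $\dot x$ be a $\PP\rest\beta\times\Col(\omega,{\le}\beta)$-name for $x$. The filter of Lemma \ref{generic} lies in $V[G\rest\beta]$, so its product with $k_\beta$ is $M'$-generic. Since it contains $j[G\rest\beta]$, this product interprets $j(\dot x)$ as $x$.

Suppose \eqref{test} holds. Then it is forced over $M'$ by some $(t^\beta\cup p,r)$ with $t\in\Gamma$, $p\in G\rest\beta$ and $r\in k_\beta$. Write $t=j(q)(\kappa)$. Let $p_\alpha$ be $p$ with each $F_c$ replaced by $F_c\cap\alpha$, so that $\alpha\mapsto p_\alpha$ represents $p$. Let $q(\alpha)^\beta$ be $q(\alpha)$ with the sites $(c,\alpha)$, $c\ge\beta$, deleted. By \L o\'s's theorem, for $U$-almost all $\alpha$ the condition
\[
(q(\alpha)^\beta\cup p_\alpha,\ r)\in\mathbb S(\beta,\alpha)\times\Col(\omega,{\le}\beta)
\]
forces the right side of \eqref{local}. If such an $\alpha$ is in $S_q$, then $q(\alpha)^\beta\cup p_\alpha\in G$, because it is weaker than every common extension of $q(\alpha)$ and $p$. Hence $\{\alpha:\sigma_\alpha\in B_{\nu,x}\}\in\mathcal F$.

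If \eqref{test} fails, the same argument applied to its negation puts the complement of this set in $\mathcal F$. Thus $\mu$ is an ultrafilter, and $B_{\nu,x}\in\mu$ if and only if \eqref{test} holds. By Lemma \ref{ground}, \eqref{test} is a relation on $(\nu,x)$ that is definable in $L(\R)$ from $U$ and $\Gamma$. So $\mu\in L(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The model $W$ is a set generic extension of $L[U]$ and satisfies $\ZFC$, so its $L(\R)$ satisfies $\DC$. Clause (1) is Lemma \ref{measure}. By Lemma \ref{pres}(2), $W$ is the Levy collapse of an inaccessible cardinal of $V[G]$. So clause (3) holds by Solovay's theorem \cite{Solovay}.

In $W$ there are $\kappa$ reals and $\kappa^+$ is a cardinal. Since $L[U]\subseteq L(\R)\subseteq W$, we get $\Theta=\kappa^+=\omega_2$ in $L(\R)$. As $\AD$ implies $\Theta>\omega_2$, this proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
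Work in $L(\R)$. For a set $X$ of Turing degrees and an infinite $\sigma\in\pw_{\omega_1}(\R)$, let $X_\sigma$ be the set of sequences in $\sigma^\omega$ whose join has its degree in $X$. Give $\sigma$ the discrete topology. Then $X_\sigma$ has the Baire property and is invariant under finite permutations of the coordinates, so it is meager or comeager. Declare $X$ large if $X_\sigma$ is comeager for $\mu$-almost all $\sigma$. The large sets form a measure. It contains each cone, because $\mu$ is fine and comeager many sequences list any given member of $\sigma$.
\end{proof}

\section{Open problems and questions}

Under $\AD$ the measure on $\omega_1$ is the club filter. Our construction makes no attempt to achieve this.

\medskip
\textbf{Open problem:} Suppose $L(\R)\vDash\DC\ +$ ``the club filter on $\omega_1$ is an ultrafilter''. Must $\AD$ hold in $L(\R)$?
\medskip

Theorem \ref{main} shows that the second hypothesis of Theorem \ref{TWthm} cannot be dropped. We have not shown that the first cannot be weakened.

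\medskip
\textbf{Conjecture:} One measurable cardinal suffices for a model of $\ZF+\DC+V=L(\R)$ in which $\omega_1$ is measurable and $\Theta>\omega_2$.
\medskip

We used the minimality of $L[U]$ in Lemmata \ref{scale} and \ref{ground}. It would be interesting to carry out the construction over larger mice.

\medskip
\textbf{Open problem:} Can $L(\R)$ satisfy projective determinacy and ``$\omega_1$ is $\R$-strongly compact'' without satisfying $\AD$?

\begin{thebibliography}{99}
\bibitem{BJW} A. Beller, R. Jensen and P. Welch, \emph{Coding the Universe}, Cambridge University Press, 1982.
\bibitem{Dodd} A. Dodd, \emph{The Core Model}, Cambridge University Press, 1982.
\bibitem{DJ} A. Dodd and R. Jensen, The core model, \emph{Ann. Math. Logic} 20 (1981), 43--75.
\bibitem{Fr89} S. D. Friedman, Coding over a measurable cardinal, \emph{J. Symbolic Logic} 54 (1989), 1145--1159.
\bibitem{Fr00} S. D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.
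\bibitem{FS} S. D. Friedman and D. Schrittesser, Projective measure without projective Baire, \emph{Mem. Amer. Math. Soc.} 267 (2020), no. 1298.
\bibitem{Jech} T. Jech, $\omega_1$ can be measurable, \emph{Israel J. Math.} 6 (1968), 363--367.
\bibitem{JS} R. Jensen and R. Solovay, Some applications of almost disjoint sets, in \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 84--104.
\bibitem{KW} A. Kechris and W. H. Woodin, Equivalence of partition properties and determinacy, \emph{Proc. Nat. Acad. Sci. USA} 80 (1983), 1783--1786.
\bibitem{Kunen} K. Kunen, Some applications of iterated ultrapowers in set theory, \emph{Ann. Math. Logic} 1 (1970), 179--227.
\bibitem{Larson} P. Larson, \emph{Extensions of the Axiom of Determinacy}, American Mathematical Society, 2023.
\bibitem{Solovay} R. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.
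\bibitem{Trang} N. Trang, Determinacy in $L(\mathbb{R},\mu)$, \emph{J. Math. Log.} 14 (2014); arXiv:1201.6005.
\bibitem{TW} N. Trang and T. Wilson, Determinacy from strong compactness of $\omega_1$, \emph{Ann. Pure Appl. Logic} 172 (2021); arXiv:1609.05411.
\bibitem{Zeman} M. Zeman, \emph{Inner Models and Large Cardinals}, de Gruyter, 2002.
\end{thebibliography}

\end{document}
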